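\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\other}{\mathit{other}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}

\title{Maximum Entropy Summary Trees\\ from a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Summary Trees from a Single Inequality}
\institute{}
\maketitle

\begin{abstract}
Cole and Karloff (2014) showed that maximum entropy summary trees with
$1,\ldots,K$ nodes can be found in time $O(K^2n+n\log n)$, and even
$O(K^2n)$, for any $n$-node tree with nonnegative real weights. Their
algorithm rests on a structural theorem: each group of siblings may be taken
to be a prefix of the siblings in order of size, plus at most one more sibling.

This paper gives a short, self-contained proof of both results. The structural
theorem follows from one inequality, which says that merging two lighter nodes
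loses no more entropy than merging two heavier ones. No numerical estimate of
entropy and no global potential function is needed, and the proof applies
unchanged to the sum of any concave function of the node weights.
\end{abstract}

\section{Introduction}

When a large tree must be shown using only $k$ nodes, which siblings should be
lumped together? Karloff and Shirley~\cite{KS} made this question precise with
their \emph{summary trees}. Informally, one may collapse any subtree to a
point, and under each remaining node one may gather some of the children, with
their subtrees, into one node labeled ``other.''

Formally, let $T$ be a rooted tree with $n$ nodes and real weights $w_v\ge0$,
scaled to have sum 1. Write $T_v$ for the subtree at $v$ and $V(T_v)$ for its
node set. The nodes of a summary tree for $T_v$ are sets that partition
$V(T_v)$. Such a tree is either
\begin{enumerate}
\item the single node $V(T_v)$; or,
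\item if $v$ is not a leaf, a root $\{v\}$ together with a choice of a set
$U_v$ of children of $v$. Below the root hang a summary tree for $T_x$ for
each child $x\notin U_v$ and, if $U_v\ne\emptyset$, the leaf
$\other_v=\bigcup_{x\in U_v}V(T_x)$.
\end{enumerate}
We call $U_v$ the \emph{group} at $v$. A summary node $X$ has weight
$w(X)=\sum_{x\in X}w_x$. The \emph{value} of a summary tree, or of any
collection of summary nodes, is
\[
  \sum_X f(w(X)),\qquad\text{where } f(t)=-t\log_2 t \text{ and } f(0)=0 .
\]
For a summary tree of all of $T$ this is its \emph{entropy}. A summary tree for
$T_v$ is \emph{optimal} if no summary tree for $T_v$ with the same number of
nodes has larger value. Given $K\le n$, the problem is to find an optimal
$k$-node summary tree for $T$ for every $k\le K$. As in~\cite{CK}, real
arithmetic and logarithms take unit time.

The obstacle is that there are exponentially many choices for each group. Cole
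and Karloff~\cite{CK} overcame it by proving that groups of a special form
suffice (Theorem~\ref{structural} below), and deduced an algorithm running in
time $O(K^2n+n\log n)$. They also noted that the second term can be removed
(Theorem~\ref{time} below). We reprove both theorems in full, with zero weights
and ties allowed.

Our contribution is the proof of the structural theorem. Given a group of the
wrong form, we split one node of the summary tree in two and then merge two
nodes that are no heavier than the two pieces. By concavity the merge loses no
more than the split gains, so neither quantity has to be estimated. We make
this exchange only at the root and leave the subtrees to induction, so its
effect on deeper groups does not have to be tracked. Table~\ref{compare}
compares the ingredients with those of~\cite{CK}.

\begin{table}[t]
\centering
\begin{tabular}{|l||l|l|}
\hline
 & Proof in~\cite{CK} & This paper\\
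\hline
Change in entropy & separate estimates for a swap, & one monotonicity\\
                  & a merge and a split & statement (Lemma~\ref{monotone})\\
\hline
Ties & potential on the whole tree, & sum of the indices\\
     & weighted exponentially by depth & in one group\\
\hline
Running time & double induction with five cases & a folklore count of pairs\\
\hline
\end{tabular}
\vspace*{0.1in}
\caption{Ingredients of the two proofs.}
\label{compare}
\end{table}

The only property of $f$ that we use is concavity on $[0,\infty)$. Both
theorems therefore hold for every concave $f$ that can be evaluated in unit
time. For instance, $f(t)=t^\alpha$ for $0<\alpha<1$ and $f(t)=-t^\alpha$ for
$\alpha>1$ give summary trees of maximum R\'enyi entropy.

\paragraph{Roadmap.}
Section~\ref{previous} says what we take from earlier work.
Section~\ref{sec:structure} contains the structural theorem and
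Section~\ref{sec:exact} the exact algorithm, whose analysis uses the counting
lemma of Section~\ref{sec:count}. Section~\ref{sec:greedy} recovers the time
bound for the greedy algorithm.

\section{Previous Work}\label{previous}

Karloff and Shirley~\cite{KS} gave a pseudo-polynomial dynamic program for
integer weights, an additive approximation algorithm, and a greedy heuristic.
Cole and Karloff~\cite{CK} gave the first polynomial-time exact algorithm and
accelerated the other two. We do not revisit the approximation algorithm.

The only earlier proof of the structural theorem that we know is the one
in~\cite{CK}. It first uses a swap to show that a child skipped by a group must
be represented by at least two nodes. It then merges two of those nodes, bounds
the loss from above in four cases, and bounds from below the gain from
splitting the group. These bounds are particular to Shannon entropy. The idea
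of trading a split for a merge is Cole and Karloff's, and so are the merges in
Lemma~\ref{merge}. What we add is the direct comparison of the split with the
merge, which covers the swap as well, and the local treatment of ties.

The dynamic program of Section~\ref{sec:exact} is that of~\cite{CK}, arranged
so that one recurrence handles all groups. Lemma~\ref{count} is also stated
in~\cite{CK}, and bounds of this kind occur in the analysis of other dynamic
programs on trees; see Tamir~\cite{Tamir} and Jin, Zhang and
Zhang~\cite[Lemma~6]{JZZ}. The proof we give, by counting nearby pairs in
preorder, is folklore from programming contests and is not ours.

\section{Structural Theorem}\label{sec:structure}

We use the terminology of~\cite{CK}.

\begin{definition}
For a node $v$ of $T$, let $n_v=|V(T_v)|$, and call $s_v=w(V(T_v))$ the
\emph{size} of $v$. Fix a listing $v_1,\ldots,v_{d_v}$ of the children of $v$
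with $s_{v_1}\le\cdots\le s_{v_{d_v}}$. A \emph{prefix} is a set
$\{v_1,\ldots,v_i\}$ with $i\ge0$. A \emph{near-prefix} is a set
$\{v_1,\ldots,v_i\}\cup\{v_j\}$ with $i\ge0$ and $i+2\le j\le d_v$.
\end{definition}

Prefixes alone do not suffice~\cite{KS}. For a small example, with weights
given before scaling, let a root of weight 0 have three children: a leaf $v_1$
of weight 0, a node $v_2$ of weight 1 with one leaf child of weight 1, and a
leaf $v_3$ of weight 3. The 4-node summary tree with group $\{v_1,v_3\}$ has
weights $0,1,1,3$. Every other 4-node summary tree has weights $0,0,2,3$, and
hence smaller entropy.

\begin{theorem}[Cole and Karloff]\label{structural}
Let $v$ be a node of $T$ and let $1\le k\le n_v$. Then $T_v$ has an optimal
$k$-node summary tree in which every group is a prefix or a near-prefix.
\end{theorem}

The proof uses two facts about \emph{merging}, that is, replacing two summary
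nodes by their union. Merging nodes of weights $p$ and $q$ lowers the value by
\[
  \loss(p,q)=f(p)+f(q)-f(p+q),
\]
and the reverse operation, \emph{splitting}, raises it by the same amount.

\begin{lemma}\label{monotone}
If $0\le p\le p'$ and $0\le q\le q'$, then $\loss(p,q)\le\loss(p',q')$.
\end{lemma}
\begin{proof}
Since $f$ is concave, the increment $f(p+q)-f(p)$ is nonincreasing in $p$. So
$\loss(p,q)$ is nondecreasing in $p$, and by symmetry in $q$. \qed
\end{proof}

\begin{lemma}\label{merge}
In any summary tree with at least two nodes, some two nodes can be merged so
that the result is again a summary tree.
\end{lemma}
\begin{proof}
Take a deepest nonleaf $\{u\}$; its children are leaves. If it has just one
child, merge it with that child to form $V(T_u)$. Otherwise merge two of its
children, one of them being $\other_u$ if that node exists, and let their union
be the new $\other_u$. \qed
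\end{proof}

In particular, starting from the summary tree of singletons, we see that $T_v$
has a $k$-node summary tree for each $1\le k\le n_v$.

\begin{proof}[of Theorem~\ref{structural}]
We use induction on $n_v$. The case $k=1$ is trivial, so let $k\ge2$. Among the
optimal $k$-node summary trees for $T_v$, take one that minimizes
$\sum_{v_i\in U_v}i$. Suppose that there are indices $a<b<c$ with
$v_a\notin U_v$ and $v_b,v_c\in U_v$. We change the tree in two steps.

\smallskip\noindent
\emph{Split.} Remove $v_b$ from $U_v$ and give $V(T_{v_b})$ a node of its own.
What remains of $\other_v$ contains $V(T_{v_c})$, so it is nonempty and its
weight $r$ satisfies
\[
  s_{v_a}\le s_{v_b}\le s_{v_c}\le r .
\]
There are now $k+1$ nodes, and the value has risen by $\loss(s_{v_b},r)$.

\smallskip\noindent
\emph{Merge.} If $T_{v_a}$ is represented by one node, merge that node with
$\other_v$ by putting $v_a$ into $U_v$; the merged weights are $p=s_{v_a}$ and
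$q=r$. Otherwise apply Lemma~\ref{merge} to the summary tree for $T_{v_a}$; the
merged weights $p,q$ are both at most $s_{v_a}$. Either way $p\le s_{v_b}$ and
$q\le r$, so by Lemma~\ref{monotone} the value falls by at most
$\loss(s_{v_b},r)$.

\smallskip
The result is again an optimal $k$-node summary tree, but $\sum_{v_i\in U_v}i$
has dropped by $b-a$ or by $b$, a contradiction. So no such $a,b,c$ exist. This
means that $U_v$ is empty or becomes a prefix when its last element is deleted.
Hence $U_v$ is a prefix or a near-prefix.

Finally, for each child $x\notin U_v$, replace the summary tree for $T_x$ by
one with the same number of nodes given by the induction hypothesis. This
neither lowers the value nor changes $U_v$, and now every group has the
required form. \qed
\end{proof}

We also record that in a summary tree with at most $K$ nodes, a nonempty group
satisfies
\begin{equation}\label{large}
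  |U_v|\ge d_v-K+2 ,
\end{equation}
because $\{v\}$, $\other_v$ and the $d_v-|U_v|$ children outside the group all
need separate nodes.

\section{The Exact Algorithm}\label{sec:exact}

Let $F_v(k)$ be the value of an optimal $k$-node summary tree for $T_v$, for
$1\le k\le\min\{K,n_v\}$. We compute these tables from the leaves up. Always
$F_v(1)=f(s_v)$, which settles the leaves. Now let $v$ have $d=d_v\ge1$
children, whose tables are known.

The basic operation is a \emph{sweep} through the children in some order
$x_1,\ldots,x_d$, not necessarily sorted. A \emph{prefix forest} for
$x_1,\ldots,x_l$ consists, for some $0\le i\le l$, of one node representing
$T_{x_1},\ldots,T_{x_i}$ (omitted if $i=0$) and an arbitrary summary tree for
each of $T_{x_{i+1}},\ldots,T_{x_l}$. Put $N_l=n_{x_1}+\cdots+n_{x_l}$, and let
$G_l(k)$ be the largest value of such a forest with $k$ nodes, for
$1\le k\le\min\{K,N_l\}$. Then $G_1=F_{x_1}$, and for $l\ge2$,
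\begin{equation}\label{sweep}
G_l(k)=
\begin{cases}
f(s_{x_1}+\cdots+s_{x_l}) & \text{if } k=1,\\[2pt]
\displaystyle\max_{h+h'=k}\bigl(G_{l-1}(h)+F_{x_l}(h')\bigr) & \text{if } k\ge2,
\end{cases}
\end{equation}
where $h$ and $h'$ range over the indices of their tables. Indeed, if $i=l$ the
forest is a single node, and if $i<l$ it is a prefix forest for
$x_1,\ldots,x_{l-1}$ together with a summary tree for $T_{x_l}$.

For each $j$ with $\max\{0,d-K\}<j\le d$, the algorithm sweeps through the
order
\[
  \pi_j=\langle v_j,\;v_1,\ldots,v_{j-1},\;v_{j+1},\ldots,v_d\rangle
\]
and obtains a final table $G^{(j)}_d$. For $2\le k\le\min\{K,n_v\}$ it then
sets
\begin{equation}\label{combine}
  F_v(k)=f(w_v)+\max_j\,G^{(j)}_d(k-1).
\end{equation}

To see that this is correct, note first that each candidate on the right is the
value of a $k$-node summary tree for $T_v$. Conversely, consider the optimal
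tree of Theorem~\ref{structural}. If $U_v$ is empty, deleting the root leaves a
prefix forest for every order. Otherwise $U_v=\{v_1,\ldots,v_i\}\cup\{v_j\}$
with $0\le i<j$, so $U_v$ is an initial segment of $\pi_j$, and deleting the
root leaves a prefix forest for $\pi_j$. By~\eqref{large} we have $j>i>d-K$, so
$\pi_j$ is one of the orders swept.

\begin{theorem}[Cole and Karloff]\label{time}
Maximum entropy $k$-node summary trees for $T$, for all $k\le K$, can be
computed in total time $O(K^2n)$.
\end{theorem}
\begin{proof}
The sizes take $O(n)$ time. Sorting all lists of children would take
$O(n\log n)$ time, but less is needed. Since $i>d-K$ in the argument above,
$U_v$ remains an initial segment of $\pi_j$ however $v_1,\ldots,v_{d-K}$ are
permuted. So it suffices to extract the $\min\{K,d\}$ largest children in
order. Repeated scanning does this in time $O(Kd)$, or $O(Kn)$ over the whole
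tree.

We evaluate~\eqref{sweep} by running through all pairs $(h,h')$. Apart from
copying $G_1$, a sweep therefore takes time proportional to
\begin{equation}\label{cost}
  \cost(x_1,\ldots,x_d)=\sum_{l=2}^{d}\min\{K,N_{l-1}\}\cdot\min\{K,n_{x_l}\}.
\end{equation}
At each node pick the most costly of the at most $K$ orders swept. By
Lemma~\ref{count} below, the costs of the picked orders sum to at most $2Kn$,
so all the sweeps together cost at most $2K^2n$. Copying the tables $G_1$ and
evaluating~\eqref{combine} take $O(K^2)$ time per node. If we store a
maximizing choice with each table entry, each of the $K$ output trees can be
traced back in $O(n)$ time. \qed
\end{proof}

\section{A Counting Lemma for the Running Time}\label{sec:count}

\begin{lemma}\label{count}
Order the children of each nonleaf of $T$ arbitrarily. The costs~\eqref{cost}
of these orders sum to at most $2Kn$.
\end{lemma}
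\begin{proof}
Number the nodes $1,\ldots,n$ in preorder, following the given orders. Consider
term $l$ of~\eqref{cost} at a node $v$. The nodes of
$T_{x_1},\ldots,T_{x_{l-1}}$ form an interval $A$, and those of $T_{x_l}$ form
an interval $B$ immediately after it. The term is the number of pairs $(y,z)$
with $y$ among the last $\min\{K,|A|\}$ elements of $A$ and $z$ among the first
$\min\{K,|B|\}$ elements of $B$. Every such pair has $0<z-y<2K$, and at most
$2Kn$ pairs of nodes satisfy this inequality. No pair is counted by two terms,
since $v$ is the lowest common ancestor of $y$ and $z$, and $x_l$ is the child
of $v$ whose subtree contains $z$. \qed
\end{proof}

\section{Greedy Algorithm}\label{sec:greedy}

The greedy algorithm of~\cite{KS} finds the best summary trees among those in
which all groups are prefixes. Its time bound from~\cite{CK} comes from the
same count.

\begin{corollary}
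The greedy summary trees for all $k\le K$ can be computed in time
$O(Kn+n\log n)$.
\end{corollary}
\begin{proof}
Restrict the tables $F$ and $G$ to summaries in which all groups are prefixes.
Then~\eqref{sweep} and~\eqref{combine} hold with the sorted order $\pi_1$ as
the only order swept. Sorting takes $O(n\log n)$ time, the sweeps cost at most
$2Kn$ by Lemma~\ref{count}, and the remaining work is $O(K)$ per node. \qed
\end{proof}

\end{document}
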